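# PARAMETRIZATION-FREE BOUNDS ON PREDICTED HIGH Q² STRUCTURE FUNCTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Predictions of $F_2$ at high $x$ and very high $Q^2$ depend on parton densities (PDFs) at still larger $x$, where they are poorly measured. We show that this dependence can be bounded without any parametrization. At leading order, for arbitrary non-negative quark, antiquark and gluon densities, $F_2$ at high $Q^2$ is at most an explicit integral of $F_2$ at two lower scales, taken over the measured range of $x$. We apply the bound at $x=0.75$, $Q^2=40000$ GeV², for a reference of counting-rule shape. No tuning of the PDFs can double $F_2$ if it is held within 6% of the reference in the fixed-target region. An explicit modification doubles it while staying within 8%. At that tolerance, purely additive modifications give at most 38%.

## 1 Introduction

Searches for new physics at colliders compare data at high $x$ and $Q^2$ with PDFs evolved from lower scales. Evolution carries partons from the unmeasured region near $x=1$ into the region of the search. Before an excess is interpreted, one should know the largest excess that PDFs of any shape could produce.

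This question has been approached several times. Kuhlmann, Lai and Tung [1] found that conventional parametrizations allow a change of about 7% in the HERA region. An added $u$-quark peak near $x=1$, carrying 0.5% of the momentum, gave 30% at $x=0.7$, $Q^2=40000$ GeV², and a 1% peak gave twice that. Yang and Bodek [2] argued against such a peak using SLAC data at low hadronic mass. Caldwell, Paganis and Sciulli [3] scanned the additions
$$xu(x)\to xu(x)+Dx(1-x)^P \tag{1}$$
subject to the BCDMS data [4] at $x>0.5$. They found an excess in $F_2$ of at most 35%, and judged a factor of two improbable for any tuning.

Later work has used much larger families: neural networks [5], Bézier curves [6] and, most recently, Gaussian processes at approximate N³LO [7]. The uncertainties so obtained in the extrapolation region reflect the chosen model or prior, as Ref. [7] notes. The Bayesian analysis of the ZEUS high-$x$ data [8] leaves its parametrization dependence for future study. We know of no earlier upper bound on the excess that covers all non-negative PDFs.

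We give such a bound here, together with examples that come close to it. Some of the ingredients are classical. The threshold form of the evolution kernel goes back to Refs. [9]. Bounding an integral over all positive measures by majorizing its kernel is the Markov–Krein method [10]. The same reduction to a kernel inequality is used for nonlocal diffusion in Ref. [11].

## 2 Systematic Bound on Modifications of the PDFs at high x

We use the full leading-order (LO) DGLAP equations [9] with five massless flavours, and the photon-exchange $F_2$. The inputs at $Q_0^2$ are arbitrary non-negative densities and may contain delta functions. Non-negative inputs at any lower scale evolve into this class. Define
$$w=\ln\frac1x,\qquad a=\frac{16}{23}\ln\frac{\ln(Q^2/\Lambda^2)}{\ln(Q_0^2/\Lambda^2)},\qquad \Phi(a,w)=e^{-(3/4-\gamma_E)a}\,x^{-3/2}F_2(x,Q^2),$$
and $k_a(y)=y^{a-1}/\Gamma(a)$.

The data end at $x_0=e^{-W}\ge 1/2$ and cover $0\le a\le s$. The prediction is wanted at $a=t$, where $0<s<t\le1/2$. We put $\tau=t-s$.

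### 2.1 The bound

A finite positive measure $A$ on $[0,U]$, of total mass $|A|$, is called *admissible* if
$$k_t(y)\le\int A(du)\,k_s(y+u)\qquad\text{for }0<y\le W. \tag{2}$$
The constants in the bound are built from $\theta=\frac54\gamma_E-\frac{11}{16}=0.0340$ and
$$c_-(a)=\frac{11}{24(1+a)},\qquad c_+(a,y)=\frac{0.474+1.032\,a(1+1.7y^2)}{1+a},\qquad h_a(y)=\int_0^a k_{1+a+5b/4}(y)\,db,$$
$$p(y)=e^{y/2}-2e^{-y/2}+2e^{-3y/2},\qquad \chi(y)=\max\{1,\ p(y)+e^{1.45y^2}-1\}.$$

**Theorem 1.** Let $A$ be admissible. For all non-negative inputs with $\Phi(0,\cdot)$ bounded on $[W,W+U]$,
$$\Phi(t,W)\le\lambda\int A(du)\left[\Phi(s,W+u)-\int_0^u k_s(u-v)\,\Phi(0,W+v)\,dv\right]. \tag{3}$$
Here $\lambda=\max(\lambda_q,\lambda_g)$, with
$$\lambda_q=\frac{1+c_+(t,W)W^2}{1+c_-(s)W^2},\qquad \lambda_g=\frac{e^{\theta s}\chi(W)}{|A|\min_{[0,W+U]}p}\ \sup_{0<y\le W}\frac{h_t(y)}{h_s(y)} .$$
The following measures are admissible.

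(i) $A=\kappa\,\delta_0$, where $\kappa=k_t(W)/k_s(W)$.

(ii) For any $0<V\le U$,
$$A(du)=\frac{\sin\pi t}{\sin\pi s}\,k_\tau(u)\,\mathbf 1_{u<V}\,du+\beta\,\delta_U(du),\qquad \beta\ge\max\{T(0),T(W)\}, \tag{4}$$
where
$$T(y)=\frac{\sin\pi t}{\sin\pi s}\int_V^\infty k_\tau(u)\left(\frac{y+U}{y+u}\right)^{1-s}du .$$

The right side of (3) contains only $F_2$ at two low scales and at $x\le x_0$. The bracket is the value of $\Phi$ at the upper scale, less what the measured partons must contribute to it. It therefore bounds the feed-down from $x>x_0$.

### 2.2 Allowed excess at Q² = 40000 GeV²

We take $x_0=3/4$, $\Lambda=0.19$ GeV, $s=0.18$ and $t=1/2$, with $a=t$ at $Q^2=40000$ GeV². This gives $Q_0^2\simeq32$ GeV², and $Q_1^2\simeq236$ GeV² at $a=s$. These scales are chosen to match the BCDMS range at $x=0.75$.

The reference is any non-negative set that satisfies, at $Q_0^2$,
$$F_2^{\rm ref}\propto x^{3/2}\ln^3(1/x)\quad(x\ge\tfrac12),\qquad xf_g^{\rm ref}\le\tfrac14F_2^{\rm ref}\quad(x\ge0.72).$$
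Its flavour composition is free. Its shape agrees with $(1-x)^3$ to 6% for $x\ge1/2$.

A modified set is *allowed with tolerance* $\epsilon$, where $0<\epsilon<1$, if it is non-negative at $Q_0^2$ and
$$\left|F_2/F_2^{\rm ref}-1\right|\le\epsilon\qquad\text{for }\tfrac12\le x\le\tfrac34,\quad Q_0^2\le Q^2\le Q_1^2 . \tag{5}$$
Let $\Delta(\epsilon)$ be the supremum of $F_2/F_2^{\rm ref}-1$ at $x=0.75$, $Q^2=40000$ GeV² over all allowed sets. Let $\Delta_+(\epsilon)$ be the supremum over allowed sets that only add partons to the reference, with any shape and flavour. The family (1) with $D>0$ is of this kind.

**Theorem 2.**
$$4.36\,\epsilon\le\Delta_+(\epsilon)\le4.70\,\epsilon, \tag{6}$$
$$\Delta(\epsilon)\le0.30+11.6\,\epsilon, \tag{7}$$
$$\Delta(\epsilon)\ge12.5\,\epsilon\qquad\text{for }\epsilon\le0.08. \tag{8}$$

| $\epsilon$ | largest excess, additions only | largest excess, all PDFs |
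|---|---|---|
| 2% | 8–10% | 25–54% |
| 4% | 17–19% | 50–77% |
| 6% | 26–29% | 75–99.6% |
| 8% | 34–38% | 100–123% |

*Table 1: Intervals containing $\Delta_+$ and $\Delta$.*

The momentum and valence sum rules are not imposed, so the upper bounds also hold when they are. In the examples they can be restored at $x<1/2$, which affects neither (5) nor the prediction.

### 2.3 Evolution kernels

Put $\phi_i=e^{-(3/4-\gamma_E)a}x^{-1/2}f_i$. Then $\Phi=\sum e_i^2\phi_i$, summed over the ten quarks and antiquarks. Evolution in $a$ is a convolution in $w$, denoted $*$, with kernels $z^{-1/2}P_{ij}(z)/(2C_F)$ at $z=e^{-y}$. We have $k_a*k_b=k_{a+b}$, and we write $\exp_*$ for the convolution exponential.

Let $n$ be the Laplace variable, so that $k_a$ transforms to $n^{-a}$. After the normalization of $\phi_i$, the diagonal kernels transform to $-\ln n+\hat r_q$ and $-\frac94\ln n-\theta+\hat r_g$. With $S=\sinh(y/2)$,
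$$r_q=\frac{1+2S^2}{2S}-\frac1y,\qquad r_g=\frac94\left[\frac{(1+4S^2)^2}{2S}-\frac1y\right].$$
The kernel for a gluon to give one quark species is $\frac3{16}p$. The product of the two off-diagonal singlet kernels is the standard convolution $2n_fP_{qg}\otimes P_{gq}$, which in these variables is
$$X(y)=\tfrac{15}{16}\left[\tfrac83\sinh\tfrac{3y}2+2\sinh\tfrac y2-4y\cosh\tfrac y2\right].$$

We need elementary estimates of these functions. Use $1-\xi^2/6\le\xi/\sinh\xi$ for all $\xi$, and $\xi/\sinh\xi\le1-\xi^2/6+7\xi^4/360$ for $\xi\le0.35$. Also, $X$ has positive Taylor coefficients. It follows that $r_q\ge11y/24$ and $r_g\ge0$ for all $y>0$, and that for $y\le0.7$
$$r_q\le0.47y,\qquad r_g\le9S+18S^3\le5.8y,\qquad X\le\tfrac{15}{16}(1+1.13y^2)\,y\le1.46y. \tag{9}$$
On $[0,0.7]$ the function $p$ is convex and at most $p(0)=1$. It decreases on $[0,0.49]$.

Since convolutions commute, the solution can be expanded in the number of quark–gluon conversions. With $b$ the evolution time spent as a gluon,
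$$\Phi(a)=\sum_iK_a^i*e_i^2\phi_i(0)+H_a*\phi_g(0),\qquad K^i_a=G_a+J_a/e_i^2, \tag{10}$$
where
$$G_a=k_a*\exp_*(ar_q),\qquad E_{a,b}=e^{-\theta b}\,k_{a+5b/4}*\exp_*\!\big((a-b)r_q+br_g\big),$$
$$J_a=\frac{11}{45}\sum_{m\ge1}X^{*m}*\int_0^a\frac{b^{m-1}(a-b)^m}{(m-1)!\,m!}E_{a,b}\,db,$$
$$H_a=\frac{11}{24}\,p*\sum_{m\ge0}X^{*m}*\int_0^a\frac{b^m(a-b)^m}{(m!)^2}E_{a,b}\,db .$$
Here $11/45$ is the mean squared charge. Every term is non-negative.

**Lemma.** Let $0<a\le1/2$. Then
$$1+c_-(a)y^2\le\frac{K^i_a(y)}{k_a(y)}\le1+c_+(a,y)y^2\le1+y^2, \tag{11}$$
$$e^{-\theta a}\Big(\min_{[0,y]}p\Big)h_a(y)\le\tfrac{24}{11}H_a(y)\le\chi(y)\,h_a(y). \tag{12}$$
The lower bounds hold for all $y>0$ and the upper bounds for $y\le0.7$. For the $u$ quark, $c_+$ may be replaced by $0.474$.

*Proof.* The lower bound in (11) comes from the first two terms of $G_a$. The lower bound in (12) comes from the leading term of $H_a$.

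For the upper bounds we use
$$k_\sigma*\exp_*(\rho k_2)=k_\sigma\sum_{j\ge0}\frac{(\rho y^2)^j}{j!\,(\sigma)_{2j}}\le k_\sigma\exp\frac{\rho y^2}{\sigma(\sigma+1)} . \tag{13}$$
Take $\sigma=a$ and $\rho=0.47a$. The $j=1$ term is $0.47y^2/(1+a)$, and each later term is at most $0.0066$ times the preceding one. Hence $G_a/k_a\le1+0.474y^2/(1+a)$.

In $J_a$, extract one factor $(a-b)X$. The remaining sum over $m$, like the sum in $H_a$, is at most $\exp_*(b(a-b)X)$. By (9), the total exponent obeys
$$(a-b)r_q+br_g+b(a-b)X\le5.8\,a\,k_2 .$$
For $\sigma\ge2$ and $y\le 0.7$, $k_\sigma(y)$ decreases with $\sigma$. Equation (13) therefore gives
$$\frac{J_a}{k_a}\le\frac{11}{96}\,\frac{ay^2}{1+a}\,(1+1.13y^2)\,e^{0.332y^2}\le\frac{11}{96}\,\frac{ay^2}{1+a}\,(1+1.7y^2).$$
Inserting $1/e_i^2\le9$ proves (11). Inserting $1/e_u^2=9/4$ proves the statement for the $u$ quark.

Finally, $p\le1$ implies
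$$p*\exp_*(2.9k_2)\le p+e^{1.45y^2}-1 .$$
The right side is convex and equals 1 at $y=0$, so it is at most $\chi(y)$ throughout $[0,y]$. This proves (12). ∎

### 2.4 Proof of Theorem 1

Measure (i) is admissible because $k_t/k_s$ increases with $y$.

For (ii), Euler's Beta integral and the reflection formula give, for $0<s<t<1$,
$$k_t(y)=\frac{\sin\pi t}{\sin\pi s}\int_0^\infty k_\tau(u)\,k_s(y+u)\,du . \tag{14}$$
This identity writes the feed-down at the high scale as a positive superposition of the feed-down at the low scale and at *smaller* $x$. It is what allows the region $x>x_0$ to be eliminated.

The part of (14) with $u>V$ equals $T(y)k_s(y+U)$. Put $\zeta=1/(y+U)$. The $y$-dependent factor in $T$ is $(1+(u-U)\zeta)^{s-1}$, which is convex in $\zeta$. So $T$ takes its maximum over $[0,W]$ at an endpoint, and (2) follows.

Now let $A$ be admissible and $0<y\le W$. By (11) and (2),
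$$K_t^i(y)\le\big(1+c_+(t,W)y^2\big)\int A(du)\,k_s(y+u)\le\lambda_q\int A(du)\,K_s^i(y+u).$$
The last step uses $c_+\ge c_-$. By (12), and because $h_s$ increases,
$$H_t(y)\le\lambda_g\int A(du)\,H_s(y+u).$$

Split the inputs into the parts at $w\le W$ and $w>W$, with solutions $\Phi^<$ and $\Phi^>$. Only the first contributes to $\Phi(t,W)$. Integrating the two kernel inequalities against the non-negative inputs gives
$$\Phi(t,W)\le\lambda\int A(du)\,\Phi^<(s,W+u).$$
Since $K_s^i\ge k_s$ and $H_s\ge0$,
$$\Phi^>(s,W+u)\ge\int_0^uk_s(u-v)\,\Phi(0,W+v)\,dv .$$
Substituting $\Phi^<=\Phi-\Phi^>$ gives (3). ∎

### 2.5 Proof of Theorem 2

All numbers below are evaluations of closed expressions, with $W=0.287682$, $\Gamma(1.18)=0.92373$, $\Gamma(1.32)=0.89464$ and $\Gamma(1.82)=0.93685$.

**The reference.** Normalize it to $\Phi^{\rm ref}(0,w)=w^3$. With $d=1-\xi$, define
$$I_a(\xi)=\int_0^\xi v^3(1-v)^{a-1}dv=B_a-d^{\,a}\left[\frac1a-\frac{3d}{1+a}+\frac{3d^2}{2+a}-\frac{d^3}{3+a}\right],$$
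$$B_a=\frac6{a(a+1)(a+2)(a+3)} .$$
Thus $B_s=4.07486$ and $B_t=32/35$.

Let $R_a=k_a*w^3=B_aw^{3+a}/\Gamma(a)$. Then $\Phi^{\rm ref}(a,w)\ge R_a(w)$ for $w\le\ln2$. For $w\le0.32$ we have $\chi=1$, and the Lemma gives
$$\frac{\Phi^{\rm ref}}{R_a}\le1+\frac{a(a+1)w^2}{(a+4)(a+5)}+\frac{11}{96}\,\frac{aw}{a+4}. \tag{15}$$
This is at most $1.0026$ for $a=s$, $w\le1.1W$, and at most $1.0062$ for $a=t$, $w=W$.

**The constants.** We have $\kappa=1.9433$ and $\lambda_q\le1.026$.

The function $h_a(y)$ is $a$ times the mean of $y^\sigma/\Gamma(1+\sigma)$ over $a\le\sigma\le9a/4$. Since $t\ge9s/4$, the ratio $h_t/h_s$ increases with $y$, and its supremum is at $y=W$.

At $y=W$ the integrand is convex for $\sigma\ge1/2$, because $(\ln W-\psi(1+\sigma))^2>\psi'(1+\sigma)$ there. Its values at $\sigma=0.5,\ 0.8125,\ 1.125$ are $0.6052,\ 0.3887,\ 0.2324$. The trapezoidal rule then gives $h_t\le0.2019$.

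The integrand is also log-concave, with values $0.8651$ and $0.6807$ at $\sigma=0.18$ and $0.405$. Their geometric mean gives $h_s\ge0.1381$. Hence $\sup h_t/h_s\le1.462$.

**Additions.** An addition is itself a non-negative solution, so Theorem 1 applies to it with measure (i). Since $p(W)>0.7216$, we have $\lambda\le1.05$. Therefore
$$\Delta_+\le1.05\times1.0026\times(B_s/B_t)\,\epsilon<4.70\,\epsilon .$$

For the lower bound, add a $u$-quark spike at $x=1$, namely $e_u^2\phi_u=MW^4\delta(w)$. Put $\omega=W/w$. In units of $w^{3+a}/\Gamma(a)$, its contribution $Z$ to $\Phi$ satisfies
$$M\omega^4\big(1+c_-(a)w^2\big)\le Z\le M\omega^4(1+0.474w^2). \tag{16}$$
For $a\le s$ we have $B_a\ge B_s$, so the choice $M=\epsilon B_s/1.0393$ is allowed. The excess at $a=t$ is at least $1.0252M/(1.0062B_t)>4.36\,\epsilon$. This proves (6).

The spike is the limit $P\to-1$ of (1) with $D\propto1+P$. Hence no addition of any shape or flavour gives an excess more than 1.08 times the best one in that family.

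**General upper bound.** Use (4) with $U=0.1W$ and $V=(0.075)^2W$. In the variable $\nu=u/W$, write $A=\kappa\hat A$. The continuous part of $\hat A$ is $C\nu^{\tau-1}d\nu$, where $C=1/B(\tau,1-t)=0.23056$. Its mass is $0.1373$.

The two endpoint values are
$$T(0)/\kappa=2C\,(0.1)^{0.82}/0.075<0.931,$$
$$T(W)/\kappa\le1.1^{0.82}\,(1-0.1373\times0.9954)<0.934 .$$
We take $\beta=0.934\kappa$. Then $|A|>1.071\kappa$ and $\min p>0.706$, so $\lambda_g<1.01$ and $\lambda\le1.026$.

Insert (5) and (15) into (3), and divide by $R_t(W)$:
$$1+\Delta\le1.026\Big\{\big[2\epsilon+0.0026(1+\epsilon)\big]N+(1-\epsilon)N_0\Big\}, \tag{17}$$
$$N=\frac{B_s}{B_t}\int\hat A(d\nu)\,(1+\nu)^{3+s},\qquad N_0=\frac1{B_t}\int\hat A(d\nu)\,(1+\nu)^{3+s}I_s\!\Big(\frac1{1+\nu}\Big).$$
For the atom, $0.934\times1.1^{3.18}=1.26467$ and $I_s(1/1.1)=0.60965$. On the continuous part use
$$(1+\nu)^{3+s}\le1+3.21\nu,\qquad (1+\nu)^{3+s}I_s\!\Big(\frac1{1+\nu}\Big)\le(1+\nu)^{3+s}B_s-\frac{\nu^s}s .$$
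This gives
$$N\le\frac{B_s}{B_t}(1.26467+0.13791)<6.252,\qquad N_0\le\frac{0.77102+0.56197-0.19213}{B_t}<1.248 .$$
Equation (17) becomes $\Delta\le0.298+11.57\epsilon$, which proves (7). We have used (5) only at $Q_0^2$ and $Q_1^2$, and only for $0.728\le x\le0.75$.

**A modification that doubles $F_2$.** Make three changes at $Q_0^2$:

1. Multiply all densities at $x\ge1/2$ by $0.92$.
2. Remove the quarks and antiquarks at $w<\xi_0W$, where $\xi_0=0.965$. This is the region $x>0.7576$.
3. Add the spike (16) with $M=1.471$.

The resulting input is non-negative. The spike carries a momentum fraction $1.47F_2^{\rm ref}(0.75,Q_0^2)$, which is about 1.5% for $F_2^{\rm ref}=0.01$.

Condition (5) holds at $a=0$. For $0<a\le s$ and $W\le w\le\ln2$, in the units of (16),
$$\Phi=0.92\,\Phi^{\rm ref}+Z-0.92\,Y,$$
where $Y$ is the contribution of the reference quarks at $w<\xi_0W$. By (11),
$$I_s(\xi_0\omega)\le Y\le\omega^4\left[I_0(\xi_0)+\tfrac14\xi_0^4w^2\right].$$
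Here $I_0(\xi)=-\ln(1-\xi)-\xi-\xi^2/2-\xi^3/3$, so $I_0(\xi_0)<1.6223$. To establish (5) with $\epsilon=0.08$, it suffices to show that $0\le Z-0.92Y\le0.16B_s$.

For the left inequality,
$$Z-0.92Y\ge\omega^4\big[(1.471+0.571w^2)-(1.493+0.200w^2)\big]>0,$$
because $w^2\ge0.0827$.

For the right inequality, put $q=\omega^4$. Then
$$Z-0.92Y\le\mathcal D(q)=M\big(q+0.474W^2\sqrt q\big)-0.92\,I_s(\xi_0q^{1/4}).$$
The derivative
$$\mathcal D'(q)=M\big(1+0.237W^2/\omega^2\big)-0.23\,\xi_0^4\,(1-\xi_0\omega)^{s-1}$$
decreases with $q$, so $\mathcal D$ is concave. At $\omega=0.948$,
$$\mathcal D=1.2399-0.5902<0.6498,\qquad |\mathcal D'|<0.001 .$$
The tangent there gives $\mathcal D<0.651<0.16B_s$ for all $0\le q\le1$. The set is therefore allowed with $\epsilon=0.08$.

At $a=t$ and $w=W$, in the same units,
$$\Phi\ge0.92\,[B_t-I_t(\xi_0)]+M\big(1+c_-(t)W^2\big)>0.3324+1.5081=1.8405 .$$
By (15), $2\Phi^{\rm ref}\le2\times1.0062B_t<1.8400$. So $F_2$ is more than doubled. The inequalities involving $Z$ have slack, so the delta function may be replaced by a sufficiently narrow bump.

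A mixture of this set and the reference, with weights $\epsilon/0.08$ and $1-\epsilon/0.08$, is allowed with tolerance $\epsilon$. This proves (8). ∎

## 3 Conclusions

At leading order, positivity alone limits how much the unmeasured high-$x$ region can add to $F_2$ at high $Q^2$. Equation (3) gives the limit in terms of measurable quantities, for all shapes and flavours, including the gluon.

In the setting of Sec. 2.2, the family of Ref. [3] is nearly optimal among additions. Additions are not the worst case, however. At the tolerance where they give about 35%, a modification that also removes partons gives at least 100%. The expectation that no tuning can produce a factor of two is true for tolerances up to 6% and false from 8% upwards.

These results have the following limits.

- We have not extended the kernel estimates beyond leading order, or included power corrections or $Z$ exchange.
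- The band (5) is not a $\chi^2$ fit to discrete data points. The numbers in Theorem 2 depend on the stated reference, although Theorem 1 does not.
- The doubling example is non-negative at 32 GeV² and above. We do not claim that it evolves from a non-negative input at a lower scale, or that it agrees with data sensitive to $x>0.75$ [2,8]. It shows that an 8% constraint in the region (5) cannot by itself exclude a factor of two.
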